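\documentclass[11pt,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\RR}{\mathbb{R}}
\begin{document}

\title{Weak cosmic censorship for thin shells of arbitrary shape and rotation in D-dimensional General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study timelike thin shells, with no assumed symmetry, that fall into a black hole in $D\geq4$ dimensions and leave a stationary geometry outside. We show that a stationary region with a time function and timelike symmetry orbits contains no bounding weakly outer trapped surface if the null energy condition holds. The region may contain an ergoregion and surround a naked singularity. Then we exclude all closed weakly trapped surfaces from the stationary regions of the Myers-Perry-(anti-)de Sitter solutions of non-negative mass, for every dimension and arbitrary spins. We do the same for Kerr-Newman-(anti-)de Sitter outside the largest radius reached by timelike rotation orbits. Finally, we prove that a shell can cross the horizon and leave such a horizon-free exterior only if its energy density is negative somewhere, with a sharp bound, and we extend the censorship result to smooth matter. No perturbative expansion is used.
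\end{abstract}

\maketitle

\section{Introduction}

Thin shells are among the few sources whose backreaction can be treated exactly, which makes them a natural testing ground for weak cosmic censorship \cite{Penrose}. The usual test consists in throwing matter into a black hole and asking whether the geometry left outside can be that of a naked singularity \cite{Wald}. The answer is negative, to second order in perturbation theory, for Kerr-Newman \cite{SorceWald} and for five-dimensional Myers-Perry black holes \cite{An}. With a shell no expansion is needed, but the exact treatments have relied on a large symmetry group.

In \cite{GaoLemos}, Gao and Lemos established censorship for charged spherical dust shells in any dimension. In \cite{RA}, Ramirez and Aparicio extended this result to any spherical shell of positive density and allowed for a cosmological constant: if the shell has the standard orientation and the exterior solution has no horizon, the shell cannot cross the horizon of the interior one. Rotating shells can be built in odd dimensions when all the spins are equal \cite{DRS}. In \cite{RochaSantarelli}, Rocha and Santarelli scanned that family numerically and found no violation of censorship among shells obeying the weak energy condition.

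More recently, Furugori, Yoshida and Yoshimura \cite{FYY} showed that a small, generic injection of matter turns a section of the horizon into a trapped surface, so any final state that cannot contain this surface is excluded. This disposes of final states with a timelike Killing vector. Over-extremal Kerr-Newman has an ergoregion, and they treat it to second order, for surfaces close to the horizon of a nearly extremal black hole. They leave open whether rotating over-extremal spacetimes contain closed trapped surfaces, and they ask for a general obstruction in the presence of an ergoregion.

The known obstructions do not settle this question. The classical theorem that hides trapped surfaces behind a horizon \cite{HE,CGS} has global hypotheses that already exclude naked singularities. The theorems of Mars and Senovilla \cite{MarsSenovilla} and of Carrasco and Mars \cite{CarrascoMars} require a single Killing vector that is timelike, or at least causal, throughout the region. For the four-dimensional Kerr metric, Dotti \cite{Dotti} has excluded closed trapped surfaces from several regions by using separable solutions of the eikonal equation as barriers, and explicit quasi-spherical light cones are also available \cite{PI,AlBalushiMann}.

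In this work we obtain an obstruction that allows ergoregions and does not depend on the form of the metric (Theorem 1). For the Myers-Perry-(anti-)de Sitter family we also remove the requirement that the surface enclose anything (Theorem 2). From these results we deduce weak cosmic censorship for shells of any shape and rotation (Theorem 3) and for smooth matter (Theorem 4). This contains the theorem of \cite{RA}, proves the finding of \cite{RochaSantarelli} quoted above, and removes from the censorship statement of \cite{FYY} the perturbative expansion and the generic condition.

The comparison of expansions along a fastest signal, on which the proofs rest, is classical \cite{HE,CGS,Galloway}. What has to be supplied is a reason why that signal does not run into the singularity. We give two: an auxiliary spacetime in which the singularity is absent, and a radial equation that has no turning points.

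\subsubsection*{Outline}

In Section \ref{shells} we write the junction conditions in terms of null expansions. In Section \ref{general} we state the obstruction for general stationary exteriors, and in Section \ref{MP} the stronger one for the Myers-Perry and Kerr-Newman families. Section \ref{final} contains the censorship theorems and a discussion of their scope. The proofs are given in the Appendices.

\section{Thin shells of arbitrary shape in $D=n+2$ dimensions}
\label{shells}

Let two smooth bulk regions, $I$ and $II$, be glued along a timelike hypersurface $\Sigma$ with induced metric $h_{ij}$. Let $\eta$ be the unit normal pointing from $I$ to $II$, and let $K_{ij}=\nabla_i\eta_j$. The junction conditions \cite{Israel} read
\begin{equation}
\label{junction}
[K_{ij}]-h_{ij}[K]=-\kappa_D S_{ij},
\end{equation}
where $S_{ij}$ is the surface stress-energy tensor and brackets denote the value on side $II$ minus the value on side $I$.

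By a {\it surface} we mean a spacelike submanifold of dimension $n\geq2$, and {\it closed} means compact without boundary. The expansion of a surface along a normal vector $L$ is $\theta(L)=\sum_A g(\nabla_{e_A}L,e_A)$, where $e_A$ is an orthonormal tangent frame. A surface is {\it weakly trapped} if $\theta(L)\leq0$ for both future null normals. It is {\it weakly outer trapped} if this holds for the outgoing one.

Let $\cS\subset\Sigma$ be a closed surface and $u$ its future unit normal within $\Sigma$. The observers $u$ measure the energy density $\rho=S_{ij}u^iu^j$, which is non-negative if the shell obeys the weak energy condition. The null normals of $\cS$ are $l_\pm=u\pm\eta$, with expansions
\[
\theta_\pm=\theta(u)\pm(K+K_{ij}u^iu^j).
\]
The first term depends only on $h_{ij}$, so it is the same on both sides. Contracting (\ref{junction}) with $u^iu^j$ we obtain
\begin{equation}
\label{jump}
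\theta^{II}_+=\theta^{I}_+-\kappa_D\rho,\qquad
\theta^{II}_-=\theta^{I}_-+\kappa_D\rho .
\end{equation}

We say that the shell {\it crosses a horizon at $\cS$} if $\theta^I_+\leq0$ everywhere on $\cS$. This is the case when region $I$ contains a stationary black hole, extremal or not, and $\cS$ is the section along which the shell enters its future horizon. Indeed, $l_+$ is then tangent to the generators, so $\theta_+^I=0$ whatever the shape of $\cS$. We assume nothing else about region $I$.

The second relation in (\ref{jump}) shows that a heavy shell can make $\theta^{II}_-$ positive. The crossing surface therefore need not be trapped when seen from outside, and we need an obstruction that involves only the outgoing expansion.

\section{Trapped surfaces and stationary exteriors}
\label{general}

We call a spacetime $(\cM,g)$ a {\it horizon-free stationary region} if it carries an isometric action of $\RR\times U(1)^N$, $N\geq0$, with generators $\xi_0,\xi_1,\dots,\xi_N$, and the following conditions hold.
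\begin{itemize}
\item[(a)] There is a function $t$ with timelike gradient, increasing to the future, such that $\xi_0(t)=1$ and $\xi_j(t)=0$ for $j\geq1$.
\item[(b)] At each point some linear combination of $\xi_0,\dots,\xi_N$ is timelike. The combination may change from point to point.
\item[(c)] $R_{ab}v^av^b\geq0$ for every null vector $v$.
\end{itemize}
By Einstein's equations, (c) is the null energy condition for any value of $\Lambda$. For a metric invariant under $(t,\varphi_j)\to(-t,-\varphi_j)$, conditions (a) and (b) hold wherever the slices of constant $t$ are spacelike and the lapse is positive. Ergoregions are thus allowed. Singular points are not part of $\cM$, and we assume neither completeness nor global hyperbolicity.

A {\it barrier} is a closed two-sided surface $Y\subset\{t=0\}$, invariant under $U(1)^N$, whose outgoing future null normal $L$ has positive expansion. Large coordinate spheres in an asymptotically flat or anti-de Sitter end are examples. Since $L$ is orthogonal to $\xi_1,\dots,\xi_N$, condition (b) allows us to normalise it by $g(L,\xi_0)=-1$. We set
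\begin{equation}
\beta=\min_Y\theta(L)>0 .
\end{equation}
The time translates $Y_\tau\subset\{t=\tau\}$ of $Y$ sweep out a timelike wall $\cW$.

Let $C$ be a spacelike hypersurface of $\cM$, not necessarily invariant under any isometry. A connected open set $O\subset C$ with compact closure is an {\it outer slice} if:
\begin{itemize}
\item its boundary is the disjoint union of two non-empty compact sets $\cS$ and $B$;
\item $B\subset\cW$, and near $B$ the set $O$ is the part of $C$ on the inner side of $\cW$.
\end{itemize}
We call $\cS$ the {\it inner boundary}. When it is smooth, with $O$ on one side, this is the usual notion of a bounding surface. We also allow $\cS$ to be rough, in order to deal with caustics later.

\medskip
\noindent{\bf Theorem 1.} {\it Let $\cS$ be the inner boundary of an outer slice $O\subset C$ in a horizon-free stationary region. There exist a point $p\in\cS$ and a future null vector $L$ at $p$, with $g(L,\xi_0)=-1$, having the following property. If $Q\subset C\setminus O$ is a closed domain whose boundary $\cS'$ is smooth near $p$ and passes through $p$, then $L$ is the null normal of $\cS'$ that points away from $Q$, and}
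\begin{equation}
\label{mainbound}
\theta_{\cS'}(L)\geq\beta .
\end{equation}

For a smooth inner boundary we can take $\cS'=\cS$. In this way, {\bf a horizon-free stationary region contains no bounding weakly outer trapped surface}, of any topology. The proof is given in Appendix \ref{proofgeneral}.

\section{Myers-Perry and Kerr-Newman exteriors with cosmological constant}
\label{MP}

Write $D=2N+1+\epsilon$, with $\epsilon\in\{0,1\}$, and let $k=N+\epsilon$. The Myers-Perry-(anti-)de Sitter metric \cite{MyersPerry,GLPP} depends on a mass parameter $m$, on spins $a_1,\dots,a_N$, and on $\lambda=2\Lambda/(n(n+1))$. In even dimensions we put $a_k=0$. We assume throughout that $m\geq0$ and $\Xi_i=1+\lambda a_i^2>0$.

We use direction cosines with $\sum_{i=1}^k\mu_i^2=1$ and the radial coordinate $x=r^2$. Its range is $x>-\min_{i\leq k}a_i^2$, which means $r>0$ in even dimensions and may include negative values of $x$ in odd ones. The metric is
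\begin{align}
ds^2={}&-W(1-\lambda x)dt^2+\frac{f}{P}\Big(Wdt-\sum_{i=1}^N\frac{a_i\mu_i^2}{\Xi_i}d\varphi_i\Big)^2
+\sum_{i=1}^Nc_i\mu_i^2d\varphi_i^2+\frac{P}{4\Delta}dx^2+b_x,\label{metric}\\
b_x={}&\sum_{i=1}^kc_i\,d\mu_i^2+\frac{\lambda(1-\lambda x)}{W}\Big(\sum_{i=1}^k\frac{a_i^2\mu_id\mu_i}{\Xi_i}\Big)^2,\label{bx}
\end{align}
where $f=2mx^{\epsilon/2}$, $c_i=(x+a_i^2)/\Xi_i$ and
\begin{equation}
\Pi=\prod_{i=1}^k(x+a_i^2),\quad
P=\Pi\sum_{i=1}^k\frac{\mu_i^2}{x+a_i^2},\quad
W=\sum_{i=1}^k\frac{\mu_i^2}{\Xi_i},\quad
\Delta=(1-\lambda x)\Pi-xf .
\end{equation}
For $D=4$ we also allow $f=2mr-q^2$, which gives the Kerr-Newman-(anti-)de Sitter solution of charge $q$ \cite{Carter}. All these metrics satisfy (c). We define
\begin{equation}
G=P+fJ,\qquad J=\sum_{i=1}^N\frac{a_i^2\mu_i^2}{\Xi_i(x+a_i^2)} .
\end{equation}

A {\it stationary block} is a region $\RR\times\mathcal{I}\times S^n$, where $\mathcal{I}$ is an open interval of values of $x$ on which $\Delta>0$ and $G>0$ for all $\mu$. The condition on $G$ says that the rotation orbits are spacelike, and it is automatic when $q=0$. In Appendix \ref{radial} we show that a block is a horizon-free stationary region, and that each of its spheres of constant $t$ and $x$ is a barrier.

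\medskip
\noindent{\bf Theorem 2.} {\it Every closed immersed surface contained in a stationary block has a point at which one of its two future null expansions is strictly positive.}
\medskip

The surface need not be symmetric, embedded, achronal or bounding. The proof is given in Appendix \ref{proofMP}. The different cases are as follows.

\begin{itemize}
\item $q=0$ and $\lambda\leq0$

If $\Delta$ has no zero, the whole range of $x$ is a single block. Hence {\bf an over-extremal Myers-Perry or Myers-Perry-anti-de Sitter spacetime contains no closed weakly trapped surface}. If there are horizons, every closed weakly trapped surface must meet the set $\Delta\leq0$.

\item $q=0$ and $\lambda>0$

If the cosmological horizon is the only zero of $\Delta$, {\bf there is no closed weakly trapped surface in the region that it encloses}.

\item $D=4$ and $q\neq0$

Here $G>0$ on a whole sphere if and only if $\Xi_1r^2(r^2+a_1^2)+a_1^2(2mr-q^2)>0$. This means $r>r_c$, where $r_c$ is the largest radius reached by closed timelike rotation orbits ($r_c=0$ if $a_1=0$). So {\bf there is no closed weakly trapped surface in a range of $r>r_c$ on which $\Delta>0$}. For $\lambda=0$ the ergoregion is the set $f>P$, so it lies entirely in $r>r_c$. Theorem 1 applies to the larger open set of all points with $\Delta>0$ and $G>0$.
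\end{itemize}

For the uncharged metric with $D=4$, barriers of the kind found in \cite{Dotti,PI,AlBalushiMann} can serve the same purpose, and we make no claim of novelty for that case.

\section{Conclusions and final comments}
\label{final}

We have found two obstructions to trapped surfaces that remain valid in an ergoregion. The first needs no explicit metric and applies to bounding surfaces. The second applies to all closed surfaces in the families of Section \ref{MP}. We now use them to decide whether a black hole can be destroyed.

\subsection{Weak Cosmic Censorship}

Suppose that region $II$ is part of a horizon-free stationary region $\cM$. We say that the shell has the {\it standard orientation at $\cS$} if $\cS$ is the inner boundary of an outer slice of $\cM$ that leaves $\cS$ on the side to which $\eta$ points. In other words, at that instant region $II$ really is an exterior: a spacelike slice extends from the shell to the barrier.

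\medskip
\noindent{\bf Theorem 3.} {\it Let a shell cross a horizon at $\cS$, and let region $II$ be part of a horizon-free stationary region $\cM$.
\begin{itemize}
\item[(i)] If the shell has the standard orientation at $\cS$, there is a point of $\cS$ where
\begin{equation}
\label{negative}
\kappa_D\rho\leq-\frac{\beta}{\nu}<0 .
\end{equation}
Here $\nu=-g(L,u)>0$ is the frequency, measured by $u$, of the outgoing normal light ray $L$ with $g(L,\xi_0)=-1$.
\item[(ii)] If $\cM$ is a stationary block then, whatever the orientation, there is a point of $\cS$ where either $\rho<0$ or $\kappa_D\rho>-\theta^I_-$.
\end{itemize}}

In particular, {\bf a shell with the standard orientation and non-negative energy density cannot cross the horizon and leave a horizon-free stationary exterior, whatever its shape, rotation, charge or equation of state}. The proof is given in Appendix \ref{censorship}. Two special cases connect this result with earlier work.

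\begin{itemize}
\item Spherical shells

Let the shell have radius $R(\tau)$, and let the exterior metric be $-Fdt^2+dr^2/F+r^2d\Omega_n^2$ with $F>0$. On side $II$ we have $\eta(r)=\pm(\dot R^2+F)^{1/2}$, which never vanishes, so a shell that starts with the upper sign keeps it. A slice of constant $t$ is then an outer slice, and (i) gives the theorem of \cite{RA}.

This case also shows that Theorem 3 is sharp. At the horizon of region $I$ we have $\dot R<0$, $\theta_+^I=0$, $\theta_-^I=-2n|\dot R|/R$ and
\[
\kappa_D\rho=\frac nR\Big(|\dot R|\mp\sqrt{\dot R^2+F}\Big).
\]
With the upper sign, $\nu^{-1}=(\dot R^2+F)^{1/2}-|\dot R|$, so $\kappa_D\rho\,\nu=-n/R$. A barrier of radius $r_b>R$ has $\beta=n/r_b$, and (\ref{negative}) is saturated as $r_b\to R$. With the lower sign $\rho>0$, so the orientation cannot be omitted from (i). In that case $\kappa_D\rho+\theta^I_-$ is positive but tends to zero with $F$, so the threshold in (ii) cannot be raised.

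\item Shells with equal spins in odd dimensions

The shells of \cite{DRS,RochaSantarelli} are unions of spheres of constant $t$ and $x$. In an exterior block $\eta(x)^2=u(x)^2+g^{xx}>0$, so the orientation is again preserved and a slice of constant $t$ is an outer slice. Therefore such a shell can destroy the horizon only if it violates the weak energy condition. This holds for every equation of state, every odd $D\geq5$ and either sign of $\Lambda$.
\end{itemize}

If the matter is not concentrated on a shell, the generators of the initial horizon may develop caustics as they pass through it. Theorem 1 is stated so as to allow for this.

\medskip
\noindent{\bf Theorem 4.} {\it Consider a smooth globally hyperbolic spacetime satisfying (c), with spacelike Cauchy surfaces $C_0$ and $C_1\subset I^+(C_0)$. Let $Q_0\subset C_0$ be a closed domain with smooth weakly outer trapped boundary. Let $O\subset C_1\setminus J^+(Q_0)$ be open in $C_1$, and suppose that a spacetime neighbourhood of $\overline O$ is isometric, preserving the time orientation, to an open subset of a horizon-free stationary region. Then $O$ cannot be an outer slice whose inner boundary lies in $J^+(Q_0)$.}
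\medskip

Here $Q_0$ is the initial black hole, and $O$ is the part of the final slice that remains outside its causal future. The theorem says that {\bf no amount of matter obeying the null energy condition can leave this part stationary and horizon-free}. No smallness, symmetry or generic condition is imposed on the process.

These results concern the destruction of an existing horizon, and they do not prove the general censorship conjecture. They assume a stationary final exterior and, for shells, that the crossing takes place along a closed section. Theorem 2 leaves open the existence of non-bounding trapped surfaces that reach $r\leq r_c$ in Kerr-Newman, or $r\leq0$ in even dimensions.

\appendix

\section{\bf Comparison of expansions along a fastest signal}
\label{comparison}

We use the following standard fact (\cite{ONeill}, Chapter 10, Theorem 51). A causal curve from a surface to a point can be deformed into a timelike one, unless it is a null geodesic normal to the surface with no focal point before its endpoint. The next statement is the usual consequence of it \cite{HE,Galloway}. We include the proof for completeness.

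\medskip
\noindent{\bf Lemma.} {\it In a spacetime satisfying (c), let $\gamma$ be a non-constant future causal curve from a surface $\cS$ to a surface $Y$. Suppose that no future timelike curve joins $\cS$ to $Y$. Then $\gamma$ is a null geodesic normal to both and, with an affine parameter in $[0,1]$,}
\begin{equation}
\theta_\cS(\gamma'(0))\geq\theta_Y(\gamma'(1)).
\end{equation}

Apply the quoted fact at both ends. Then $\gamma$ is a null geodesic normal to both surfaces, and neither surface has a focal point on $\gamma((0,1))$. The normal null geodesics close to $\gamma$ therefore generate two null hypersurfaces, $\mathcal N_\cS$ and $\mathcal N_Y$, which are smooth and tangent to each other at $z=\gamma(1/2)$.

No point of $\mathcal N_Y$ lies in the chronological future of $\mathcal N_\cS$, since this would give a timelike curve from $\cS$ to $Y$. Cut both with a spacelike hypersurface through $z$, and call ``outward'' the direction in which $\gamma$ moves. The future side of $\mathcal N_\cS$ is its inner side, so the section of $\mathcal N_\cS$ touches that of $\mathcal N_Y$ from inside. Its outward mean curvature at $z$ is therefore at least as large, which gives $\theta_{\mathcal N_\cS}(z)\geq\theta_{\mathcal N_Y}(z)$. By the Raychaudhuri equation and (c), each expansion is non-increasing along $\gamma$. Hence
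\[
\theta_\cS(\gamma'(0))\geq\theta_{\mathcal N_\cS}(z)\geq\theta_{\mathcal N_Y}(z)\geq\theta_Y(\gamma'(1)).
\]

\section{\bf Proof of Theorem 1}
\label{proofgeneral}

{\it A timelike flow.} By (a), a timelike combination of the generators has a non-zero $\xi_0$ component. So, by (b), the open sets on which $\xi_0+\omega^j\xi_j$ is timelike cover $\cM$ as the constants $\omega^j$ vary. These sets are invariant because the group is abelian. Choose a subordinate partition of unity on $\{t=0\}$, average it over $U(1)^N$ and extend it along $\xi_0$. Since the future cone is convex, we obtain invariant functions $\Omega^j$ such that
\begin{equation}
T=\xi_0+\Omega^j\xi_j
\end{equation}
is future timelike everywhere. The flow $\Phi_s$ of $T$ is complete: it moves a point $y$ by the group element with parameters $(s,s\Omega^j(y))$. In general $\Phi_s$ is not an isometry.

{\it The auxiliary spacetime.} Shrink $C$ to the union of $O$, a small two-sided collar of $B$, and a small neighbourhood $V$ of $\cS$ whose closure does not meet that collar. Then $C$ is connected. The set $Z=V\setminus O$ is closed in $C$, and its boundary is $\cS$.

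Since $T$ is transverse to $C$, the map $(s,y)\mapsto\Phi_s(y)$ is a local diffeomorphism from $\widetilde\cM=\RR\times C$ into $\cM$. We give $\widetilde\cM$ the pulled-back metric. This resembles a Killing development, except that $T$ is not a Killing vector. The spacetime $\widetilde\cM$ has the following properties.
\begin{itemize}
\item Condition (c) holds, $\partial_s$ is future timelike, and $t=t(y)+s$ has timelike gradient.
\item The hypersurface $s=0$ is spacelike, so a future causal curve that starts on it has $s>0$ afterwards.
\item The flow preserves $\cW$. Hence each surface $B_\tau=(\RR\times B)\cap\{t=\tau\}$ is mapped locally onto $Y_\tau$, with $\RR\times O$ on its inner side. Its outgoing expansion is therefore at least $\beta$.
\end{itemize}

{\it Some signal reaches the wall.} Let $y(\sigma)$, $0\leq\sigma\leq1$, be a smooth path in $C$ from $\cS$ to $B$. Up to an isometry of $\cM$, the velocity of the curve $(s(\sigma),y(\sigma))$ is the vector
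\begin{equation}
s'\,T+y'+s\,d\Omega^j(y')\,\xi_j
\end{equation}
at the point $y(\sigma)$. The path is compact, so there is a constant $A$ such that this vector is future timelike whenever $s\geq0$ and $s'\geq A(1+s)$. Taking $s=e^{A\sigma}-1$ we obtain a timelike curve from $\{0\}\times\cS$ to $\RR\times B$.

{\it There is a fastest signal.} Let $\tau_*$ be the infimum of the arrival times $t$ at $\RR\times B$ of the future causal curves that start on $\{0\}\times Z$. Given such a curve, stop it at its first point on $\RR\times B$, and let $(s_1,y_1)$ be its last point in $\RR\times Z$. Then $y_1\in\cS$ and $s_1\geq0$. Replace the part before $(s_1,y_1)$ by the vertical segment from $(0,y_1)$. The new curve is causal, arrives no later, and lies in $[0,\infty)\times\overline O$.

We can thus choose a minimising sequence inside the compact set
\[
\big([0,\infty)\times\overline O\big)\cap\{t\leq\tau_*+1\}.
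\]
Parametrised by $t$, these curves are uniformly Lipschitz. A subsequence converges to a causal curve $\gamma$ in $[0,\infty)\times\overline O$, going from a point $(0,p)$ with $p\in\cS$ to $B_{\tau_*}$. No timelike curve joins $\{0\}\times Z$ to $B_{\tau_*}$. Otherwise its endpoint could be moved slightly along $-\partial_s$, giving an earlier arrival.

{\it The expansion at $p$.} It follows that $\gamma$ is a null geodesic normal to $B_{\tau_*}$. The two future null normals of a surface point to opposite sides of any timelike hypersurface that contains it. Since $\gamma$ arrives from $\RR\times\overline O$, its final tangent is the outgoing normal of $B_{\tau_*}$. Normalise $\gamma'$ by $g(\gamma',\xi_0)=-1$, a condition conserved along $\gamma$, and let $L$ be the initial tangent.

Now let $Q$ and $\cS'$ be as in the theorem. Near $p$ we have $\cS'\subset Z$, so the Lemma applies in $\widetilde\cM$ to $\cS'$ and $B_{\tau_*}$. It shows that $L$ is normal to $\cS'$ and that $\theta_{\cS'}(L)\geq\beta$. The normal geodesic that points into $Q$ immediately enters $\RR\times\operatorname{int}Q$, which is disjoint from $\RR\times\overline O$. Hence $L$ is the normal that points away from $Q$. This proves Theorem 1.

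\section{\bf Proof of the radial equation for rays normal to a sphere}
\label{radial}

Here we establish the properties of a stationary block that we need. The separability of these metrics is well known \cite{Carter,CLP,FKK}. We derive a form of it that also covers equal and vanishing spins.

{\it The metric $b_x$.} Suppose first that $a_1^2,\dots,a_k^2$ are distinct and that $\lambda\neq0$. Where all $\mu_i\neq0$, the polynomial $P$ factors as $P(x)=\prod_{\alpha=1}^{k-1}(x+w_\alpha)$. The Jacobi coordinates $w_\alpha$ interlace with the $a_i^2$, so $x+w_\alpha>0$ and $1+\lambda w_\alpha>0$. From $\mu_i^2=P(-a_i^2)/\Pi'(-a_i^2)$ we get
\[
d\mu_i=-\frac{\mu_i}{2}\sum_\alpha\frac{dw_\alpha}{a_i^2-w_\alpha}.
\]
The definition of $P$ gives
\[
\sum_i\frac{\mu_i^2}{a_i^2-w_\alpha}=0,\qquad
\sum_i\frac{\mu_i^2}{(a_i^2-w_\alpha)(a_i^2-w_{\alpha'})}=4e_\alpha\delta_{\alpha\alpha'},\qquad
e_\alpha=-\frac{P'(-w_\alpha)}{4\Pi(-w_\alpha)} .
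\]
In particular, the round metric is $\sum_id\mu_i^2=\sum_\alpha e_\alpha dw_\alpha^2$. Put $c(w)=(x+w)/(1+\lambda w)$, so that $c_i=c(a_i^2)$, and put $\omega=\sum_\alpha dw_\alpha/(1+\lambda w_\alpha)$. Using
\[
\frac{c_i-c(w)}{a_i^2-w}=\frac{1-\lambda x}{\Xi_i(1+\lambda w)},\qquad
\frac{1}{\Xi_i(a_i^2-w)}=\frac1{1+\lambda w}\Big(\frac1{a_i^2-w}-\frac{\lambda}{\Xi_i}\Big),
\]
we find
\[
\sum_ic_id\mu_i^2=\sum_\alpha c(w_\alpha)e_\alpha dw_\alpha^2-\frac{\lambda(1-\lambda x)W}{4}\,\omega^2,\qquad
\sum_i\frac{a_i^2\mu_id\mu_i}{\Xi_i}=-\frac W2\,\omega .
\]
The terms in $\omega^2$ cancel in (\ref{bx}), and therefore
\begin{equation}
\label{diagonal}
b_x=\sum_\alpha\frac{x+w_\alpha}{1+\lambda w_\alpha}\,e_\alpha\,dw_\alpha^2 .
\end{equation}
Since $c(w)$ is monotonic, $b_x$ is bounded below by $\min_ic_i$ times the round metric. Its determinant is $P$ times a function of $\mu$ alone. Both statements extend by continuity to all values of the parameters.

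{\it The time function and the barriers.} The Killing part of (\ref{metric}) is a diagonal matrix plus a matrix of rank one. Let $d_0=\prod_{i\leq N}c_i\mu_i^2$. With the identity
\begin{equation}
\label{identity}
(1-\lambda x)J=W-xP/\Pi ,
\end{equation}
the determinants of the $\varphi$ block and of the $(t,\varphi)$ block are found to be $d_0G/P$ and $-d_0W\Delta/\Pi$. Consequently
\begin{equation}
g^{tt}=-\frac{\Pi G}{PW\Delta}<0 .
\end{equation}
The gradient of $t$ is timelike, and it is a combination of $\xi_0=\partial_t$ and $\xi_j=\partial_{\varphi_j}$. This proves (a) and (b).

Up to a factor that depends only on $\mu$, the squared area density of a sphere of constant $t$ and $x$ is
\[
\mathcal A=G\prod_{i\leq N}(x+a_i^2)
=P\prod_{i\leq N}(x+a_i^2)+f\sum_{i\leq N}\frac{a_i^2\mu_i^2}{\Xi_i}\prod_{j\leq N,\,j\neq i}(x+a_j^2).
\]
The first term has a positive $x$ derivative. The second is non-decreasing, because $f'\geq0$ and either $f\geq0$ or $N=1$. The outgoing null normal $L$ is a positive multiple of $\partial_x$ plus a combination of Killing vectors with invariant coefficients, and the latter do not contribute to the expansion. Hence $\theta(L)=L(x)\,\partial_x\mathcal A/(2\mathcal A)>0$, and every such sphere is a barrier.

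{\it The radial equation.} A null geodesic normal to one of these spheres has zero angular momenta. We can write its momentum as $-dt+\pi_xdx+\pi$, where $\pi$ is a covector on the sphere of the $\mu_i$. Up to reparametrisation, it is an orbit of zero energy of the Hamiltonian $Pg^{-1}$, which reduces to
\begin{equation}
\label{hamiltonian}
4\Delta\pi_x^2+H_x(\mu,\pi),\qquad H_x=P\,b_x^{-1}(\pi,\pi)-\frac{\Pi G}{W\Delta}.
\end{equation}
We claim that $\{H_x,H_y\}=0$, as functions of $(\mu,\pi)$, for any two values $x,y\in\mathcal I$. By continuity it suffices to take generic parameters, with $\lambda x\neq1$ and $\lambda y\neq1$, and to work in Jacobi coordinates.

Let $E_\alpha(x)=P(x)/((x+w_\alpha)P'(-w_\alpha))$. These are the Lagrange interpolation polynomials of degree $k-2$ for the nodes $-w_\alpha$. Equation (\ref{diagonal}) gives
\[
P\,b_x^{-1}(\pi,\pi)=-4\sum_\alpha E_\alpha(x)\,\Pi(-w_\alpha)(1+\lambda w_\alpha)\pi_\alpha^2 .
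\]
For the potential term, let $\Gamma=\lambda\Pi(1/\lambda)$, so that $W=P(1/\lambda)/\Gamma$. By (\ref{identity}),
\[
\frac{\Pi G}{W\Delta}=\frac{f\Pi}{(1-\lambda x)\Delta}+\frac{\Gamma}{1-\lambda x}
+\Gamma\,\frac{P(x)/P(1/\lambda)-1}{1-\lambda x}.
\]
The first two terms depend on $x$ alone. The last is a polynomial in $x$ of degree $k-2$, equal to $-\Gamma/(1+\lambda w_\alpha)$ at $x=-w_\alpha$. Up to a function of $x$ alone, $H_x$ is therefore the polynomial
\[
U(x)=\sum_\alpha E_\alpha(x)\chi(w_\alpha,\pi_\alpha),\qquad
\chi(w,\pi)=-4\Pi(-w)(1+\lambda w)\pi^2+\frac{\Gamma}{1+\lambda w}.
\]
Differentiating the interpolation conditions $U(-w_\alpha)=\chi(w_\alpha,\pi_\alpha)$, we obtain
\[
\frac{\partial U(x)}{\partial\pi_\alpha}=E_\alpha(x)\,\partial_\pi\chi,\qquad
\frac{\partial U(x)}{\partial w_\alpha}=E_\alpha(x)\big(\partial_w\chi+U'(-w_\alpha)\big).
\]
Both derivatives depend on $x$ only through the common factor $E_\alpha(x)$. So each term of $\{U(x),U(y)\}$ vanishes, which proves the claim.

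It follows from (\ref{hamiltonian}) that $H_y$ is conserved along the geodesic, for every fixed $y$. At the point where the geodesic is normal to the sphere we have $\pi=0$ and, say, $\mu=\mu^0$. Thus $H_y(\mu,\pi)=H_y(\mu^0,0)$ along the whole geodesic. Setting $y$ equal to the current value of $x$ and using the null condition, we arrive at
\begin{equation}
\label{radialeq}
4\Delta^2\pi_x^2=\frac{\Pi(x)\,G(x,\mu^0)}{W(\mu^0)}>0 .
\end{equation}
The coordinates $\varphi_i$ are singular on the axes, but this does not affect (\ref{radialeq}). If $\mu^0$ is off the axes, the equation holds near the sphere, and both sides are analytic along the geodesic. The remaining values of $\mu^0$ follow by continuity. Hence {\bf a null geodesic normal to a sphere of constant $t$ and $x$ has $dx\neq0$ as long as it stays in the block}.

\section{\bf Proof of Theorem 2}
\label{proofMP}

Let $\cS$ be a closed immersed surface in a block. Choose $x_1,x_2\in\mathcal I$ such that $x_1<x<x_2$ on $\cS$, and let $Y_\tau=\{t=\tau,\ x=x_2\}$. Consider the future causal curves that go from $\cS$ to the wall $x=x_2$ inside the slab $x_1\leq x\leq x_2$. Such curves exist, because $-\nabla t+\delta\,\partial_x$ is future timelike throughout the slab for small $\delta>0$. The part of the slab with $t$ in a bounded closed interval is compact. So, as in Appendix \ref{proofgeneral}, there is a curve $\gamma$ with least arrival time $\tau_*$.

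Minimality has the following consequence.
\begin{itemize}
\item[$(*)$] Let $z'$ be a point of $\cS$, or a point reached from $\cS$ by a causal curve in the slab. Then no timelike curve contained in $\{x>x_1\}$ joins $z'$ to $Y_{\tau_*}$.
\end{itemize}
Indeed, we could move the endpoint of such a curve to an earlier time on the wall, and then stop the curve at its first point on the wall.

We claim that $\gamma$ does not touch $x=x_1$. Suppose that it does, and let $z$ be the last point where this happens. By $(*)$, the part of $\gamma$ after $z$ is a null geodesic normal to $Y_{\tau_*}$. By (\ref{radialeq}), $x$ has a positive derivative along this geodesic, including at $z$. Its continuation to the past of $z$ therefore enters $x<x_1$.

In a convex neighbourhood of $z$, fix a point $z_+$ of $\gamma$ after $z$, and take a point $z_-$ of $\gamma$ before $z$. Since $x(z_-)\geq x_1$, the point $z_-$ is not on that continuation. So the geodesic segment from $z_-$ to $z_+$ is timelike. As $z_-\to z$, this segment converges in $C^1$ to the null segment from $z$ to $z_+$. For $z_-$ close enough to $z$, the coordinate $x$ therefore increases along it, and it lies in the slab.

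Take an interior point $z'$ of this timelike segment. The rest of the segment, followed by the rest of $\gamma$, can be deformed within $\{x>x_1\}$ into a timelike curve from $z'$ to $Y_{\tau_*}$. This contradicts $(*)$ and proves the claim.

Thus $\gamma$ lies in the spacetime $\{x>x_1\}$, in which no timelike curve joins $\cS$ to $Y_{\tau_*}$. We apply the Lemma to an embedded piece of $\cS$ around the initial point of $\gamma$. The curve arrives along the outgoing normal of the barrier $Y_{\tau_*}$, so
\[
\theta_\cS(\gamma'(0))\geq\theta_{Y_{\tau_*}}(\gamma'(1))>0 .
\]
This proves Theorem 2.

\section{\bf Proof of Weak Cosmic Censorship}
\label{censorship}

{\it Theorem 3.} Under the hypothesis of (i), the null normal of $\cS$ that points towards the outer slice is $l_+$. Theorem 1 gives a point where $L=\nu l_+$ satisfies $\theta^{II}(L)\geq\beta$. By (\ref{jump}), at that point
\[
\beta\leq\nu\,(\theta_+^I-\kappa_D\rho)\leq-\nu\,\kappa_D\rho ,
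\]
which is (\ref{negative}). For (ii), Theorem 2 gives a point where $\theta^{II}_+>0$ or $\theta^{II}_->0$. By (\ref{jump}), the first alternative implies $\rho<0$ and the second is $\kappa_D\rho>-\theta^I_-$.

{\it Theorem 4.} Suppose that $O$ is an outer slice with inner boundary in $J^+(Q_0)$, and take $p$ and $L$ from Theorem 1. We construct smooth support surfaces at $p$, in the manner of \cite{Galloway}.

The point $p$ lies in $J^+(Q_0)$. It does not lie in $I^+(Q_0)$, because it is a limit of points of $O$. So $p$ is the endpoint of a null geodesic $\alpha:[0,1]\to J^+(Q_0)$ that leaves $\cS_0=\partial Q_0$ along the outgoing normal and has no focal point before $p$. This implies that, for each $b\leq1$, the index form of $\cS_0$ on $[0,b]$ is non-negative on fields that vanish at $b$.

For $\varepsilon>0$, choose near $\alpha(0)$ a surface $\cS_\varepsilon\subset Q_0$ tangent to $\cS_0$ at $\alpha(0)$. We take it so that its second fundamental form along $\alpha'(0)$ exceeds that of $\cS_0$ by $\varepsilon$ times the induced metric. Then $\cS_\varepsilon$ has no focal point on the closed interval $[0,1]$. Indeed, a focal point at $b\leq1$ would give a Jacobi field $X$, with $X(0)\neq0$ and $X(b)=0$, on which the index form of $\cS_\varepsilon$ vanishes. The index form of $\cS_0$ would take on $X$ the value $-\varepsilon|X(0)|^2<0$, which is impossible.

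The outgoing null hypersurface from $\cS_\varepsilon$ is therefore smooth near $\alpha$, up to and including $p$. It meets $C_1$ in a smooth surface $\cS'$ through $p$. Since $\cS_0$ is weakly outer trapped, the Raychaudhuri equation gives
\[
\theta_{\cS'}(\alpha'(1))\leq n\varepsilon .
\]
Near $p$, the surface $\cS'$ and its inner side in $C_1$ lie in $J^+(Q_0)$, so they form a domain $Q$ disjoint from $O$. By Theorem 1, $L=\varkappa\,\alpha'(1)$ for some $\varkappa>0$, and $\beta\leq\varkappa\,n\varepsilon$. Neither $L$ nor $\alpha$ depends on $\varepsilon$, so neither does $\varkappa$. Letting $\varepsilon\to0$ contradicts $\beta>0$. This proves Theorem 4.

\end{document}
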